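\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Homeo}{Homeo}

\numberwithin{equation}{section}

\title{A short proof of the structure theorem for generic rotation sets in hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alonso, Brum and Passeggi proved that, on a closed oriented surface of genus $g>1$, the rotation set of a generic homeomorphism homotopic to the identity is a union of at most $2^{5g-3}$ convex sets containing zero, and is a rational polyhedron when it has interior. We give a short proof, which applies to every such homeomorphism with the shadowing property.
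\end{abstract}

\maketitle

\section{Introduction}

The rotation set of a homeomorphism homotopic to the identity records the average velocities of its orbits in homology. On the circle it reduces to Poincar\'e's rotation number. On the torus it is compact and convex \cite{MZ}, and it is a rational polygon for an open and dense set of maps \cite{Pa}. In higher genus convexity fails, since disjoint parts of the surface may rotate independently. Alonso, Brum and Passeggi showed that, for generic maps, the genus bounds the extent of this failure.

\begin{thmmain}[\cite{ABP}]
Let $\Sigma$ be a closed oriented surface of genus $g>1$. There is a $C^0$ open and dense set of homeomorphisms $f$ homotopic to the identity for which the rotation set $\rho(f)$ is a union of at most $2^{5g-3}$ convex sets, each containing $0$. For these maps, if $\rho(f)$ has non-empty interior, then it is a full-dimensional rational polyhedron.
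\end{thmmain}

They also gave examples that need exponentially many convex sets. Their proof studies Axiom A diffeomorphisms by means of Markov partitions, decompositions of $\Sigma$ into Conley surfaces, Lefschetz--Nielsen index theory, and a detailed analysis of the invariant manifolds of annular basic pieces. Later work relies on the forcing theory of Le Calvez and Tal \cite{LT}. It describes the ergodic rotation set of an arbitrary homeomorphism \cite{GGL}, and the whole rotation set when it spans the homology \cite{G1,G2}. These results do not cover the Theorem, and we know of no proof other than the original one.

The proof given here uses none of those tools. We quote the same density and stability theorems as \cite{ABP}, together with the classical fact that stability implies shadowing. After that, we only need to cut pseudo-orbits into cycles, and to know that two curves in the disk with linked endpoints must meet.

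\subsection{Definitions and result}

Write $\Sigma=\D/\Gamma$, where $\D$ is the hyperbolic disk, and let $[T]\in H_1(\Sigma;\R)$ be the homology class of $T\in\Gamma$. Integrating closed $1$-forms gives a continuous map $\Phi:\D\to H_1(\Sigma;\R)$ with $\Phi(Tq)=\Phi(q)+[T]$. The \emph{displacement} of a sequence $q_0,\dots,q_n$ in $\D$ is $\Phi(q_n)-\Phi(q_0)$. It changes by a bounded amount when $q_0$ and $q_n$ are moved a bounded distance.

Let $\Homeo_0(\Sigma)$ be the space of homeomorphisms homotopic to the identity. Each $f\in\Homeo_0(\Sigma)$ has a unique lift $F:\D\to\D$ that commutes with $\Gamma$, and its homological rotation set is
$$\rho(f)=\left\{\lim_k\frac{\Phi(F^{n_k}(q_k))-\Phi(q_k)}{n_k}\ :\ q_k\in\D,\ n_k\to\infty\right\}.$$
A \emph{rational polyhedron} is the convex hull of a finite subset of $H_1(\Sigma;\Q)$.

A \emph{$\delta$-pseudo-orbit} of $f$ is a sequence $(q_i)$ with $d(f(q_i),q_{i+1})<\delta$ for all $i$. The map $f$ has the \emph{shadowing property} if for every $\varepsilon>0$ there is $\delta>0$ such that each $\delta$-pseudo-orbit stays, term by term, within $\varepsilon$ of an orbit. The Theorem will be deduced from the following statement.

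\begin{theorem}\label{t.shadow}
If $f\in\Homeo_0(\Sigma)$ has the shadowing property, then $\rho(f)$ is a union of at most $2^{5g-3}$ rational polyhedra containing $0$. If $\rho(f)$ has non-empty interior, then it is a single rational polyhedron.
\end{theorem}

\subsection{Structure of the article}

Section \ref{s.pre} contains the reduction to Theorem \ref{t.shadow} and two lemmas of hyperbolic geometry. In Section \ref{s.chains} we express $\rho(f)$ through chains of periodic pseudo-orbits, which we call cycles. Section \ref{s.star} shows that $\rho(f)$ is star-shaped. Sections \ref{s.trivial} and \ref{s.annular} discard the trivial cycles and control the curved and annular ones. The convex sets are counted in Section \ref{s.main}, and Section \ref{s.int} treats rotation sets with interior.

This plan is that of \cite{ABP}. From there we also take the three kinds of pieces, the connectedness argument in Theorem \ref{t.star}, and the idea of counting chains by their support and two binary marks. The simplification comes from three observations.
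\begin{itemize}
\item The set reached from a point in $n$ steps of a pseudo-orbit is connected. Hence, if one cycle leads to another with a different axis, the future of the first and the past of the second both carry the two axes (Lemma \ref{l.carry}). This replaces the study of invariant manifolds.
\item Every rotation vector comes from orbit segments that start and end on the sides of fundamental polygons, and these sides can be chosen to miss the trivial pieces (Proposition \ref{p.essential}).
\item Two null-homologous curves that cross give long orbit segments of bounded displacement (Lemma \ref{l.zero}). This replaces index theory.
\end{itemize}

Several other ingredients have precedents. The decomposition into cycles is Ziemian's \cite{Zi}. Shadowing and finite models have been applied to rotation sets on the torus in \cite{GK,PPJ}, and the use of connected images of a fundamental domain goes back to \cite{MZ}. The sets $U$ and $V$ below are trapping regions in the spirit of Conley \cite{Co}, and the distinction between essential and inessential invariant sets is central in \cite{KT}. Classes defined by crossing geodesics, with the bounds $2g-2$ and $3g-3$, appear in \cite{GGL}. Connections between such classes are characterized by intersections of loops and of open sets in \cite{G1}.

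\section{Preliminaries}\label{s.pre}

\subsection{Stability and shadowing}

A homeomorphism $f$ is \emph{topologically stable} if, for every $\varepsilon>0$, each homeomorphism $f'$ close enough to $f$ satisfies $h\circ f'=f\circ h$ for some continuous map $h$ that is $\varepsilon$-close to the identity. These are the only results from dynamics that we quote.

\begin{theorem}\label{t.quoted}
Let $\Sigma$ be a closed surface.
\begin{enumerate}
\item Axiom A diffeomorphisms with the strong transversality condition are $C^0$ dense among the homeomorphisms of $\Sigma$ \cite{Mu,Sh,SS}.
\item Such diffeomorphisms are topologically stable \cite{Ni}.
\item Topologically stable homeomorphisms of $\Sigma$ have the shadowing property \cite{Wa}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the Theorem, assuming Theorem \ref{t.shadow}]
Since $\Homeo_0(\Sigma)$ is open, the topologically stable maps are dense in it, and Theorem \ref{t.shadow} applies to each of them. It suffices to see that $\rho$ is constant near such a map $f$. For $f'$ close to $f$, the map $h$ is homotopic to the identity. So it is onto, and it has a lift $H$ that commutes with $\Gamma$ and moves points a bounded distance. The maps $H\circ F'$ and $F\circ H$ lift the same map and commute with $\Gamma$, which has trivial centre, so they are equal. Thus $H$ sends the orbits of $F'$ onto those of $F$, with a bounded change of displacement, and $\rho(f')=\rho(f)$.
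\end{proof}

\subsection{Invariant sets and their hulls}

A \emph{line} is a complete geodesic of $\D$. Two lines \emph{cross} when their endpoints are linked in $\partial\D$. We use the following standard facts on Fuchsian groups, see \cite{Be}. Every non-trivial element of $\Gamma$ has an axis. The stabilizer of an axis is cyclic, and distinct axes have no common endpoint. A non-cyclic subgroup $G\leq\Gamma$ has an infinite limit set $\Lambda$, the pairs of endpoints of its axes are dense in $\Lambda\times\Lambda$, and its non-trivial normal subgroups also have limit set $\Lambda$. If $G$ is finitely generated as well, then the convex hull of $\Lambda$ modulo $G$ is a compact surface with geodesic boundary, so its area is a multiple of $2\pi$.

A \emph{complex} is the preimage in $\D$ of a union of closed triangles of some topological triangulation of $\Sigma$. Let $P$ be a connected component of a complex. Its stabilizer $\Stab(P)\leq\Gamma$ is finitely generated, and is trivial exactly when $P$ is bounded. We write $\Lambda_P$ for the limit set of $\Stab(P)$, and call the convex hull of $\Lambda_P$ in $\D$ the \emph{hull} of $P$. We say that $P$ \emph{carries} a line $\ell$ if $\ell$ is the axis of an element of $\Stab(P)$. A complex carries $\ell$ if one of its components does.

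For a complex $X$, let $X^\circ$ be the union of the interiors of the hulls of its components. This set is open and $\Gamma$-invariant, and $X\subset Y$ implies $X^\circ\subset Y^\circ$.

\begin{lemma}\label{l.hull}
Let $P$ and $Q$ be components of complexes $X$ and $Y$.
\begin{enumerate}
\item If $P$ and $Q$ carry lines that cross, then $P\cap Q\neq\emptyset$.
\item If $\Lambda_P$ has points strictly on both sides of a line $\ell$, then $P$ carries a line that crosses $\ell$.
\item If the interiors of the hulls of $P$ and $Q$ meet, then $P\cap Q\neq\emptyset$. In particular $X^\circ\cap Y^\circ\neq\emptyset$ implies $X\cap Y\neq\emptyset$.
\item The area of $X^\circ/\Gamma$ is a multiple of $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\in\Stab(P)$ be non-trivial and join some $q\in P$ to $Aq$ inside $P$. The translates of this arc by the powers of $A$ form a curve in $P$ with the same endpoints as the axis of $A$. We call such a curve an \emph{$A$-curve}. Curves with linked endpoints meet, which gives (1). Point (2) is clear for a cyclic stabilizer, and otherwise follows from the density of the endpoints of axes.

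In (3) both limit sets are infinite. By density and (1), it is enough to find a pair in $\Lambda_P$ linked with a pair in $\Lambda_Q$. If $\Lambda_Q\subset\Lambda_P$, any four points of $\Lambda_Q$ will do. Otherwise $\Lambda_Q$ meets a complementary arc $I$ of $\Lambda_P$. It is not contained in the closure of $I$, because the interiors of the hulls meet. So it has a pair linked with the endpoints of $I$.

By (3), the hulls of distinct components of $X$ have disjoint interiors. Hence $X^\circ/\Gamma$ is a finite disjoint union of interiors of compact surfaces with geodesic boundary, and (4) follows.
\end{proof}

\begin{lemma}\label{l.zero}
Let $f\in\Homeo_0(\Sigma)$, and let $P$ and $Q$ be components of complexes such that $\Stab(P)\cap\Stab(Q)$ is not cyclic. Then for every $n$ there is an orbit segment of length $n$ from $P$ to $Q$, with displacement bounded independently of $n$. In particular, taking $P=Q=\D$, we have $0\in\rho(f)$.
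\end{lemma}

\begin{proof}
The commutator subgroup of $\Stab(P)\cap\Stab(Q)$ has infinite limit set, so it contains elements $A$ and $B$ whose axes cross. Take an $A$-curve $\alpha\subset P$ and a $B$-curve $\beta\subset Q$. Since $[A]=[B]=0$, the map $\Phi$ is bounded on $\alpha\cup\beta$. For every $n$ the curve $F^n(\alpha)$ is again an $A$-curve, so it meets $\beta$.
\end{proof}

\section{Rotation set for homeomorphisms with shadowing}\label{s.chains}

From now on $f\in\Homeo_0(\Sigma)$ has the shadowing property. Taking $\varepsilon$ small and lifting, we find $\delta>0$ such that every $\delta$-pseudo-orbit of $F$ stays within $\varepsilon$ of an orbit of $F$. Choose a triangulation of $\Sigma$, with $N$ triangles, whose lift $\T$ is so fine that $F(\sigma)$ has diameter less than $\delta$ for every closed triangle $\sigma\in\T$. For $X\subset\D$ put
$$R(X)=\bigcup_{\sigma\cap X\neq\emptyset}F(\sigma),\qquad R^{-1}(X)=\bigcup_{F(\sigma)\cap X\neq\emptyset}\sigma .$$
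Both operations commute with $\Gamma$. \emph{They send connected sets to connected sets}: for instance, $R(X)$ contains $F(X)$ and is a union of connected sets that meet $F(X)$. Replacing $(F,\T)$ by $(F^{-1},F(\T))$ exchanges $R$ and $R^{-1}$, and we refer to this as reversing time.

A \emph{walk} is a sequence $(q_i)$ with $q_{i+1}\in R(q_i)$ for all $i$, and with at least one step. Orbits of $F$ are walks, and walks are $\delta$-pseudo-orbits. So if there are walks of length $n+O(1)$ and displacement $nu+O(1)$ for all large $n$, then $u\in\rho(f)$.

\begin{definition}
A \emph{cycle} is a walk $x=(x_i)_{i\in\Z}$ such that $x_{i+p}=Tx_i$ for all $i$, for some period $1\leq p\leq N$ and some $T\in\Gamma$. Its \emph{vector} is $v(x)=[T]/p$. If $T\neq1$, we write $\ell(x)$ for the axis of $T$, and $\gamma(x)$ for the unoriented closed geodesic of $\Sigma$ that it covers. If $T=1$, we set $\ell(x)=\gamma(x)=\emptyset$.
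\end{definition}

The vectors of cycles are rational. There are finitely many of them, because $d(x_0,Tx_0)$ is uniformly bounded. Cycles with the same geodesic have vectors in the same one-dimensional subspace.

We write $x\to y$ if some walk goes from a point of $x$ to a point of $y$, and $x\preceq y$ if $x\to Sy$ for some $S\in\Gamma$. From any point of a cycle one can walk to a translate of any other, so $\preceq$ is reflexive and transitive. A \emph{class} is an equivalence class of the relation $x\preceq y\preceq x$. A \emph{chain} is a finite set $\C$ of pairwise comparable cycles, and $v(\C)$ is its set of vectors.

Let $\Gamma x$ be the set of points of all the translates of $x$. The \emph{future} and the \emph{past} of $x$ are
$$U(x)=\bigcup_{n\geq1}R^n(\Gamma x),\qquad V(x)=\bigcup_{n\geq1}R^{-n}(\Gamma x).$$
They are complexes, for $F(\T)$ and $\T$ respectively. Both contain $x$ and depend only on its class. Each of the two unions is increasing, hence eventually constant, so walks of bounded length suffice to join $\Gamma x$ to any point of $U(x)$, and any point of $V(x)$ to $\Gamma x$. Finally,
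\begin{equation}\label{e.meet}
x\preceq y\iff U(x)\cap V(y)\neq\emptyset .
\end{equation}

\begin{lemma}\label{l.cut}
For every walk $q_0,\dots,q_n$ with $n>N$ there is a chain $\C$ such that $q_0\in V(x)$ and $q_n\in U(x)$ for all $x\in\C$, and the displacement divided by $n$ is within $O(1/n)$ of $\conv v(\C)$. The implied constant does not depend on the walk.
\end{lemma}

\begin{proof}
Choose triangles $\sigma_i\ni q_i$ with $q_{i+1}\in F(\sigma_i)$. There are $0\leq i<j\leq N$ and $T\in\Gamma$ with $\sigma_j=T\sigma_i$. Then $q_{i+1},\dots,q_j,Tq_{i+1},\dots$ defines a cycle $x$ of period $p=j-i$. Also,
$$q_0,\dots,q_i,T^{-1}q_{j+1},\dots,T^{-1}q_n$$
is a walk, whose length is smaller by $p$ and whose displacement is smaller by $[T]=p\,v(x)$. Repeat until at most $N$ steps remain; what is left has bounded displacement. All the extracted cycles consist of translates of points of the original walk. So they are pairwise comparable, they have $q_0$ in their past, and they have $q_n$ in their future.
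\end{proof}

Applying the lemma to orbits, we see that every point of $\D$ lies in the future of some cycle and in the past of some cycle.

\begin{proposition}\label{p.chains}
The set $\rho(f)$ is the union of the polyhedra $\conv v(\C)$ over all chains $\C$.
\end{proposition}

\begin{proof}
There are only finitely many of these polyhedra, so Lemma \ref{l.cut} shows that they cover $\rho(f)$. Conversely, take $x^1\preceq\dots\preceq x^k$ and weights $t_j\geq0$ with sum $1$. Follow $x^1$ for $t_1n+O(1)$ steps, pass in a bounded number of steps to a translate of $x^2$, follow it for $t_2n+O(1)$ steps, and so on. This walk has length $n+O(1)$ and displacement $n\sum t_jv(x^j)+O(1)$.
\end{proof}

The next lemma is the link between the order $\preceq$ and the geometry of $\Sigma$.

\begin{lemma}\label{l.carry}
Suppose that a walk starts at a point of a cycle $x^1$, ends at a point of a cycle $x^k$, and visits cycles $x^2,\dots,x^{k-1}$ on the way. Suppose that $\ell(x^1),\dots,\ell(x^k)$ are not all equal. Then some component of $U(x^1)$ carries all the non-empty $\ell(x^j)$, and so does some component of $V(x^k)$.
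\end{lemma}

\begin{proof}
Let $q_0,\dots,q_n$ be the walk. The connected set $R^n(q_0)$ contains a point of each $x^j$, since we may follow the walk until it meets $x^j$ and then stay on $x^j$. Let $P$ be the component of $U(x^1)$ that contains $R^n(q_0)$, and let $G=\Stab(P)$. Let $p$ and $T$ be the period and the deck transformation of one of the cycles. Then $R^p(P)$ is a connected subset of $U(x^1)$ that meets $TP$, so
\begin{equation}\label{e.trap}
R^p(P)\subset TP .
\end{equation}
If $p'$ and $T'$ correspond to another of the cycles, then $R^{pp'}(P)$ lies in both $T^{p'}P$ and $T'^{\,p}P$, so these components coincide. If $G$ were trivial we would get $T^{p'}=T'^{\,p}$, and all the $\ell(x^j)$ would be equal. Hence $G$ is non-trivial.

The set $R^p(P)$ is $G$-invariant, so \eqref{e.trap} shows that $G$ stabilizes $TP$. Therefore $\Lambda_P\subset\Lambda_{TP}=T\Lambda_P$. Assume $T\neq1$. If $G$ is cyclic, then $T$ preserves the two-point set $\Lambda_P$, so $T$ has the same axis as $G$. If $G$ is not cyclic, the hull of $P$ has interior and lies in the hull of $TP$. Then $TP=P$ by Lemma \ref{l.hull}(3), that is, $T\in G$. In both cases $P$ carries the axis of $T$. Reversing time gives the claim for $V(x^k)$.
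\end{proof}

\section{Star shape of the rotation set}\label{s.star}

For a set $E$ of cycles we write $K(E)=\conv(\{0\}\cup v(E))$. This is a rational polyhedron containing $0$.

\begin{theorem}\label{t.star}
For every chain $\C$ we have $K(\C)\subset\rho(f)$.
\end{theorem}

\begin{proof}
Assume first that $v(\C)$ contains two linearly independent vectors. If $0\in v(\C)$ we are done by Proposition \ref{p.chains}. Otherwise, when $\C$ is listed in order, two consecutive cycles $x\preceq y$ have independent vectors, and hence distinct non-empty geodesics. Translate $y$ so that $x\to y$. By Lemma \ref{l.carry}, a component $P$ of $U(x)$ and a component $Q$ of $V(y)$ both carry $\ell(x)$ and $\ell(y)$. So $\Stab(P)\cap\Stab(Q)$ contains elements with each of these axes, and is not cyclic. By Lemma \ref{l.zero}, for every $m$ there is a walk from $\Gamma x$ to $\Gamma y$ of length $m+O(1)$ and displacement $O(1)$. Insert such a walk, with $m=\lfloor t_0n\rfloor$, between $x$ and $y$ in the proof of Proposition \ref{p.chains}. This realizes $\sum_{j\geq1}t_jv(x^j)$ for any weights with $t_0+t_1+\dots+t_k=1$, as required.

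For the remaining chains, $K(\C)$ is $\{0\}$ or a union of segments $[0,v(x)]$. Since $0\in\rho(f)$, it suffices to show that $[0,v(x)]\subset\rho(f)$ for every cycle $x$ with $v(x)\neq0$. Let $J$ be the connected component of $\rho(f)\cap\R v(x)$ that contains $v(x)$, and suppose that $0\notin J$. Let $E$ be the set of cycles whose vector is in $J$.

Let $z$ be comparable to some $y\in E$. If $v(z)\notin\R v(x)$, the first case applied to $\{y,z\}$ gives $[0,v(y)]\subset\rho(f)$, and so $0\in J$. Hence $v(z)\in\R v(x)$. As $[v(y),v(z)]\subset\rho(f)$, we get $z\in E$. Thus $E$ is closed under comparability.

It follows that the closed sets $\bigcup_{y\in E}U(y)$ and $\bigcup_{y\notin E}U(y)$ are disjoint, since a common point would lie in the past of a cycle comparable to cycles of both kinds. They cover $\D$, so the second one is empty. Then Proposition \ref{p.chains} gives $\rho(f)\subset J$, which contradicts $0\in\rho(f)$.
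\end{proof}

\begin{corollary}\label{c.convex}
Let $E$ be a set of cycles, any two of which are comparable or have the same geodesic. Then $K(E)\subset\rho(f)$.
\end{corollary}

\begin{proof}
Write a point of $K(E)$ as a finite sum $\sum t_xv(x)$, with $t_x\geq0$ and $\sum t_x\leq1$. The terms with a given geodesic have collinear vectors. So their sum equals $t\,v(x)$ for a single one of these cycles $x$, where $t\geq0$ is at most their total weight. The cycles selected in this way have distinct geodesics, so they form a chain, and Theorem \ref{t.star} applies.
\end{proof}

\section{Bounding the complexity: trivial cycles}\label{s.trivial}

A cycle $x$ with $\ell(x)\neq\emptyset$ is \emph{final} if $x\to y$ implies $\ell(y)=\ell(x)$. It is \emph{initial} if $y\to x$ implies $\ell(y)=\ell(x)$. A non-contractible periodic sink is the model for a final cycle. The number of geodesics of such cycles is not bounded in terms of $g$, so most of them have to be discarded.

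Let $W^+$ be the union of the futures of all final cycles. If $q\in W^+$ is reached by a walk from the final cycle $x$, put $a(q)=\ell(x)$. This does not depend on $x$, since it is also the axis of any cycle that can be reached from $q$. The map $a$ is $\Gamma$-equivariant. The set reached from $x$ is a union of closed triangles of $F(\T)$, so $a$ is constant on each component of $W^+$.

For a closed geodesic $\gamma$, let $W^+_\gamma$ be the union of the futures of the final cycles with geodesic $\gamma$. It consists of the components of $W^+$ on which $a$ is a lift of $\gamma$. We call $\gamma$ \emph{attracting} if one of these components $P$ is unbounded. In that case $\Stab(P)$ is non-trivial and preserves the line $a(P)$, so $P$ carries $a(P)$. Hence $W^+_\gamma$ carries every lift of $\gamma$. Moreover \emph{$\gamma$ is simple}: if $a(P)$ crossed $a(SP)$ for some $S\in\Gamma$, Lemma \ref{l.hull}(1) would give $SP=P$, and the two lines would coincide.

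Reversing time, we define $W^-$ and $W^-_\gamma$ from the pasts of initial cycles, and we obtain the notion of a \emph{repelling} geodesic.

\begin{definition}
A cycle $x$ is \emph{trivial} if $v(x)=0$, or if $x$ is final and $\gamma(x)$ is not attracting, or if $x$ is initial and $\gamma(x)$ is not repelling. All other cycles are \emph{essential}.
\end{definition}

\begin{proposition}\label{p.essential}
The set $\rho(f)$ is the union of the polyhedra $K(\C)$ over all chains $\C$ of essential cycles, including the empty chain.
\end{proposition}

\begin{proof}
One inclusion is Theorem \ref{t.star}. For the other, by a \emph{tile} we mean a compact topological disk in $\D$ whose translates cover $\D$ and have disjoint interiors. The bounded components of $W^+$ project to a compact polyhedron of $\Sigma$ in which every loop is contractible in $\Sigma$. Filling in a regular neighbourhood, we enclose it in finitely many disjoint closed disks. These disks can be isotoped off the sides of a fundamental polygon. So there is a tile $D^+$ such that $\Gamma\,\partial D^+$ misses all the bounded components of $W^+$. Choose a tile $D^-$ in the same way for $W^-$.

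Consider an orbit segment from $q\in SD^-$ to $F^n(q)\in TD^+$, where $S,T\in\Gamma$. The tiles $F^n(SD^-)$ and $TD^+$ intersect. A tile $D$ cannot lie in the interior of a tile $D'$, since a point of $\partial D$ belongs to another translate of $D$, and would then be interior to two translates of $D'$. Therefore the boundaries of our two tiles intersect: there is
$$q'\in S\,\partial D^-\quad\text{with}\quad F^n(q')\in T\,\partial D^+ .$$
The orbit segments of $q$ and $q'$ have the same displacement, up to a uniformly bounded error.

Apply Lemma \ref{l.cut} to the segment of $q'$, and let $x$ belong to the resulting chain. If $x$ were final with $\gamma(x)$ not attracting, then $F^n(q')\in U(x)$ would lie in a bounded component of $W^+$, against the choice of $D^+$. Likewise, $q'\in V(x)$ shows that $x$ is not initial with $\gamma(x)$ not repelling. So $x$ is essential or $v(x)=0$. The displacement of the segment of $q$, divided by $n$, is therefore within $O(1/n)$ of some $K(\C)$ with $\C$ a chain of essential cycles. There are finitely many such polyhedra, so they cover $\rho(f)$.
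\end{proof}

For an essential cycle $x$, put $U^*(x)=W^+_{\gamma(x)}$ if $x$ is final, and $U^*(x)=U(x)$ otherwise. Put $V^*(x)=W^-_{\gamma(x)}$ if $x$ is initial, and $V^*(x)=V(x)$ otherwise. These complexes contain $U(x)$ and $V(x)$ respectively.

\begin{lemma}\label{l.essential}
Let $x$ and $y$ be essential cycles.
\begin{enumerate}
\item Both $U^*(x)$ and $V^*(x)$ carry every lift of $\gamma(x)$.
\item Suppose that $U^*(x)\cap V^*(y)\neq\emptyset$. Then either $\gamma(x)=\gamma(y)$ and this geodesic is simple, or else $x$ is not final, $y$ is not initial, and $x\preceq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is final, then $\gamma(x)$ is attracting, and we saw that $W^+_{\gamma(x)}$ carries its lifts. If $x$ is not final, then $x\to z$ for some $z$ with $\ell(z)\neq\ell(x)$, and Lemma \ref{l.carry} shows that $U(x)$ carries $\ell(x)$, and hence its translates. Reversing time completes (1).

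In (2), if $x$ is not final and $y$ is not initial, use \eqref{e.meet}. Suppose that $x$ is final. Then \eqref{e.meet} gives cycles $x'\preceq y'$ with $x'$ final, $\gamma(x')=\gamma(x)$ and $\gamma(y')=\gamma(y)$. Thus $\gamma(y)=\gamma(x)$, and this geodesic is attracting, hence simple. The case where $y$ is initial is symmetric.
\end{proof}

\section{Bounding the complexity: curved and annular cycles}\label{s.annular}

\begin{definition}
A cycle $x$, or its class, is \emph{curved} if $U(x)^\circ\cap V(x)^\circ\neq\emptyset$. An essential cycle that is not curved is \emph{annular}, and its geodesic is an \emph{annular geodesic}.
\end{definition}

\subsection{Counting classes and geodesics}

\begin{lemma}\label{l.curved}
There are at most $2g-2$ curved classes.
\end{lemma}

\begin{proof}
Take cycles $x^1,\dots,x^r$ in distinct curved classes, numbered so that $x^i\preceq x^j$ implies $i\leq j$. Let $X_j=U(x^j)\cup\dots\cup U(x^r)$ and $X_{r+1}=\emptyset$. By \eqref{e.meet}, the complexes $V(x^j)$ and $X_{j+1}$ are disjoint. By Lemma \ref{l.hull}(3), so are $V(x^j)^\circ$ and $X_{j+1}^\circ$. Thus $X_j^\circ\setminus X_{j+1}^\circ$ contains the non-empty open set $U(x^j)^\circ\cap V(x^j)^\circ$. By Lemma \ref{l.hull}(4), the area of $X_j^\circ/\Gamma$ drops by at least $2\pi$ at each step. The area of $\Sigma$ is $2\pi(2g-2)$.
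\end{proof}

\begin{lemma}\label{l.cross}
Let $x$ and $y$ be essential cycles such that a lift of $\gamma(x)$ crosses a lift of $\gamma(y)$. Then $x$ and $y$ belong to the same class, and this class is curved. In particular, there are at most $3g-3$ annular geodesics.
\end{lemma}

\begin{proof}
By Lemmas \ref{l.essential}(1) and \ref{l.hull}(1), $U^*(x)$ meets $V^*(y)$ and $U^*(y)$ meets $V^*(x)$. The crossing excludes the first alternative of Lemma \ref{l.essential}(2). So $x\preceq y\preceq x$, and neither cycle is initial or final. Then $U(x)=U(y)$ carries both crossing lines. By Lemma \ref{l.hull}(1) a single component carries both, so the crossing point lies in $U(x)^\circ$. For the same reason it lies in $V(x)^\circ$, and the class is curved.

It follows that the annular geodesics are simple and pairwise disjoint, so there are at most $3g-3$ of them.
\end{proof}

\subsection{Connections between cycles}

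For a line $\ell$ and a point $\xi\in\partial\D$ that is not one of its endpoints, let $\Delta(\ell,\xi)$ be the open ideal triangle with side $\ell$ and opposite vertex $\xi$. If $\xi$ and $\xi'$ lie on the same side of $\ell$, then $\Delta(\ell,\xi)$ and $\Delta(\ell,\xi')$ intersect. If $x\to y$ are essential cycles with distinct geodesics, Lemma \ref{l.carry} gives
\begin{equation}\label{e.triangle}
\Delta(\ell(x),\eta)\cup\Delta(\ell(y),\xi)\subset U(x)^\circ\cap V(y)^\circ
\end{equation}
for every endpoint $\xi$ of $\ell(x)$ and every endpoint $\eta$ of $\ell(y)$.

Fix a lift $\ell_\gamma$ of each annular geodesic $\gamma$. Let $x\preceq y$ be essential cycles with $\gamma(x)=\gamma\neq\gamma(y)$. Translate them so that $\ell(x)=\ell_\gamma$ and $x\to y$. A side of $\ell_\gamma$ that contains an endpoint of $\ell(y)$, for some such choice of translates, is called an \emph{exit side} of the pair $(x,y)$. There is always at least one.

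\begin{lemma}\label{l.exchange}
If two such pairs $(x,y)$ and $(x',y')$, with $\gamma(x)=\gamma(x')=\gamma$, have a common exit side, then $x\preceq y'$.
\end{lemma}

\begin{proof}
By \eqref{e.triangle}, each of $U(x)^\circ$ and $V(y')^\circ$ contains a triangle $\Delta(\ell_\gamma,\cdot)$ on that side. So they intersect, and we conclude by Lemma \ref{l.hull}(3) and \eqref{e.meet}.
\end{proof}

\begin{lemma}\label{l.through}
Let $w\preceq x\preceq y$ be essential cycles, with $x$ annular and $\gamma(w)\neq\gamma(x)\neq\gamma(y)$. Then $w\preceq z\preceq y$ for every essential cycle $z$ with $\gamma(z)=\gamma(x)$.
\end{lemma}

\begin{proof}
Translate the cycles so that a single walk goes from $w$ through $x$ to $y$. Let $\xi$ be an endpoint of $\ell(w)$, and $\eta$ an endpoint of $\ell(y)$. By \eqref{e.triangle},
$$\Delta(\ell(x),\xi)\subset V(x)^\circ\quad\text{and}\quad\Delta(\ell(x),\eta)\subset U(x)^\circ .$$
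Since $x$ is not curved, $\xi$ and $\eta$ lie on opposite sides of $\ell(x)$. By Lemma \ref{l.carry}, one component of $U(w)$ carries both $\ell(w)$ and $\ell(y)$. By Lemma \ref{l.hull}(2), it also carries a line that crosses $\ell(x)$. As $V^*(z)$ carries $\ell(x)$, it must meet $U(w)$. Since $\gamma(w)\neq\gamma(z)$, Lemma \ref{l.essential}(2) gives $w\preceq z$. Reversing time gives $z\preceq y$.
\end{proof}

An annular geodesic is a \emph{transit} geodesic if it equals $\gamma(x)$ for some triple $w\preceq x\preceq y$ as in Lemma \ref{l.through}. Otherwise it is \emph{terminal}.

\begin{corollary}\label{c.transit}
Let $x$ and $z$ be annular cycles with the same transit geodesic $\gamma$. Every essential cycle that is comparable to $x$, and whose geodesic is not $\gamma$, is comparable to $z$.
\end{corollary}

\begin{proof}
Lemma \ref{l.through}, applied to a triple that makes $\gamma$ a transit geodesic, gives essential cycles $w_0\preceq x\preceq y_0$ whose geodesics are not $\gamma$. Let $y$ be the given cycle. Apply the lemma again, to $w_0\preceq x\preceq y$ or to $y\preceq x\preceq y_0$ as the case may be.
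\end{proof}

\section{Bounding the complexity: main theorem}\label{s.main}

Let $\C$ be a chain of essential cycles. Its \emph{support} consists of the classes of its curved members and the geodesics of its annular members. By Lemmas \ref{l.curved} and \ref{l.cross}, there are at most $2^{2g-2}\cdot2^{3g-3}$ possible supports.

List in order the annular members of $\C$ whose geodesics are terminal. By definition, none of them has both an earlier and a later member with geodesics different from its own. So the list splits into at most two consecutive blocks, each with a single geodesic. In particular the support contains at most two terminal geodesics.

If it contains fewer than two, the \emph{type} of $\C$ is its support. If it contains two, let $x_\C$ be the last cycle of the first block and $y_\C$ the first cycle of the second, and choose an exit side of $(x_\C,y_\C)$. The type of $\C$ then consists of its support, the order of the two terminal geodesics, and the chosen side. Each support gives at most four types, so there are at most $2^{5g-3}$ types.

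For a type $\tau$, let $E_\tau$ be the union of all the chains of that type. The next result is the first assertion of Theorem \ref{t.shadow}.

\begin{theorem}\label{t.main}
We have $\rho(f)=\bigcup_\tau K(E_\tau)$. Thus $\rho(f)$ is a union of at most $2^{5g-3}$ rational polyhedra containing $0$.
\end{theorem}

\begin{proof}
The sets $K(E_\tau)$ cover $\rho(f)$ by Proposition \ref{p.essential}. For the other inclusion we use Corollary \ref{c.convex}. Let $\C$ and $\C'$ be chains of the same type, and take $x\in\C$ and $y\in\C'$ with $\gamma(x)\neq\gamma(y)$. We must show that $x$ and $y$ are comparable. Up to exchanging their roles, one of the following cases occurs.

\smallskip
\noindent\textbf{Case I: $x$ is curved.} Then $\C'$ contains a cycle in the class of $x$. That cycle is comparable to $y$, and so is $x$.

\smallskip
\noindent\textbf{Case II: $x$ is annular and $\gamma(x)$ is a transit geodesic.} Then $\C'$ contains an annular cycle with geodesic $\gamma(x)$. That cycle is comparable to $y$, and so is $x$ by Corollary \ref{c.transit}.

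\smallskip
\noindent\textbf{Case III: $x$ and $y$ are annular, with terminal geodesics.} These are the two terminal geodesics of the support, and we may assume that $\gamma(x)$ comes first. The pairs $(x_\C,y_\C)$ and $(x_{\C'},y_{\C'})$ have a common exit side, so Lemma \ref{l.exchange} gives
\[x\preceq x_\C\preceq y_{\C'}\preceq y.\qedhere\]
\end{proof}

\section{Rotation sets with non-empty interior}\label{s.int}

The following result completes the proof of Theorem \ref{t.shadow}, and with it the proof of the Theorem.

\begin{theorem}
If $\rho(f)$ has non-empty interior, then $\rho(f)=K(E)$, where $E$ is the set of all essential cycles.
\end{theorem}

\begin{proof}
Proposition \ref{p.essential} gives $\rho(f)\subset K(E)$. It also writes $\rho(f)$ as a finite union of polyhedra $K(\C)$, one of which must have interior. So there is a chain $\C$ of essential cycles whose vectors span $H_1(\Sigma;\R)$.

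Let $x\in E$. Since $v(x)\neq0$ and the intersection form is non-degenerate, $v(x)$ has non-zero intersection number with $v(y)$ for some $y\in\C$. Then $\gamma(x)$ and $\gamma(y)$ cross, and $x$ belongs to the class of $y$ by Lemma \ref{l.cross}. Thus every essential cycle is in the class of a member of $\C$. Any two essential cycles are therefore comparable, and Corollary \ref{c.convex} gives $K(E)\subset\rho(f)$.
\end{proof}

\end{document}
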